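# Bubble nucleation on dynamical backgrounds: an analytic solution for all bubble sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the thin-wall exponent $B$ for the nucleation of vacuum bubbles on time-dependent backgrounds close to de Sitter spacetime. The complex time trajectory is shown to exist, with bounds that do not depend on the size of the bubble. To first order, $B$ responds to a perturbation of the background only through the Ricci scalar. For power law inflation with small deformation parameter $\alpha$, previously treated numerically, $B$ equals the de Sitter exponent at the Hubble rate $He^{\alpha\Lambda}$. Here $\Lambda$ is an elementary function of the bubble radius, and the relative error is $O(\alpha^2)$ uniformly in that radius. Compared with the quasistatic estimate, tunneling is enhanced for radii above about $0.67/H$ and suppressed below. Radiation has no effect at first order, and we give its second-order effect in closed form. We also obtain the first-order effect of an arbitrary comoving dust profile.

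## 1. Motivation

If a first-order phase transition proceeds rapidly, bubbles can nucleate before the background has relaxed to de Sitter spacetime. The standard rates [3] then need to be corrected.

Rakić, Simon, Adamek and Niemeyer [1, 2] studied this problem on flat FRW backgrounds with the complex time method of Keski-Vakkuri and Kraus [4]. They solved the de Sitter case exactly and treated power law inflation numerically. They found that the rate exceeds its quasistatic value once the bubble crossing time reaches the time scale on which $H$ changes, and they proposed to capture this by averaging $H$ over one crossing time.

Analytic results have covered special limits. Abbott, Harari and Park [5] obtained the leading curvature correction for small bubbles. Queisser [6] found exact solutions for degenerate vacua, with a scale factor that approaches a power law only at late times. Draper, Karydas and Zhang [7] computed leading corrections for slowly varying parameters and found that the term linear in $H$ vanishes on a fixed FRW background. Compact objects [8] and overdensities [9] are known to catalyse the decay.

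Here we solve the nucleation problem of [1, 2] near de Sitter spacetime for bubbles of any size. The main result is (3.1) for power law inflation. It rests on the curvature formula (2.9), which also leads to the results (4.2) for radiation and (4.3) for dust. As in [1, 2], the wall is thin, its tension $\sigma$ and the latent heat $\epsilon$ are constant, and the backreaction of the bubble is neglected.

## 2. Tunneling Rates

In conformal time $\eta$, a spherical wall of comoving radius $r$ has the action

$$
S=\int d\eta\left[\frac{4\pi}{3}\epsilon\,a^4r^3-4\pi\sigma\,a^3r^2\sqrt{1-(\partial_\eta r)^2}\right].\tag{2.1}
$$

The rate at time $\eta_0$ is $\Gamma\sim e^{-B}$ with $B=2\,\mathrm{Im}\,S$. The action is evaluated on a complex trajectory that is regular at $r=0$ and ends at a turning point, $\partial_\eta r=0$, at the real time $\eta_0$. We define

$$
\ell=\frac{3\sigma}{\epsilon},\qquad x=H\ell=\tan\varphi,\qquad w=\sin^2\frac\varphi2=\frac12\Big(1-\frac1{\sqrt{1+x^2}}\Big).
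$$

The Minkowski exponent is $B_{\rm M}=\pi^2\sigma\ell^3/2$. The de Sitter exponent of [2] can be written as

$$
B_{\rm dS}(H)=\frac{2\pi^2\sigma}{H^3}\frac{\sin^3\varphi}{(1+\cos\varphi)^2},\qquad \frac{d\ln B_{\rm dS}}{d\ln H}=-4w(2-w).\tag{2.2}
$$

In derivations we set $\ell=1$.

### The complex trajectory

With $\eta=\eta_0+iy$ we have $S=4\pi i\sigma\ell^3I$, where

$$
I=\int dy\left[a^3r^2\sqrt{1+r_y^2}-a^4r^3\right],\qquad B=\frac{16}{\pi}B_{\rm M}\,\mathrm{Re}\,I .\tag{2.3}
$$

The integral runs from the turning point to $r=0$. We parametrise the trajectory by $c\in[0,1]$, with $r_y=-c/\sqrt{1-c^2}$, and take the complex continuous function $\rho=dy/dc$ as the unknown:

$$
y=\int_0^c\rho\,dc',\qquad r=\int_c^1\frac{\rho\,c'\,dc'}{\sqrt{1-c'^2}},\qquad b\equiv\frac{r}{\sqrt{1-c^2}} .
$$

Both boundary conditions are now built in, and $b$ is an average of $\rho$ with positive weight. The momentum is $P=-a^3r^2c$, and the equation of motion reads

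$$
P_y=2a^3r\sqrt{1+r_y^2}-3a^4r^2\quad\Longleftrightarrow\quad F\equiv\frac1\rho+\frac2b-3a+3c\,\frac{a_y}{a}=0 .\tag{2.4}
$$

A variation of the trajectory gives

$$
\delta I=\int_0^1 dc\,\sqrt{1-c^2}\;a^3b^2\rho\,F\,v,\qquad v=\sqrt{1-c^2}\,\delta r+c\,\delta y .\tag{2.5}
$$

There are no boundary terms, because $P=\delta y=0$ at $c=0$ and $r=0$ at $c=1$.

In de Sitter spacetime, normalised to $a(\eta_0)=1$, we have $a=\tau_0/\tau$ with $\tau=-\eta=\tau_0-iy$ and $\tau_0=1/x$. The solution is $\rho=1$.

### Existence near de Sitter spacetime

Put $\rho=1+u$, and let $Y$ and $\beta$ be the resulting variations of $y$ and $b$. The linearisation of $F$ is $-\mathcal L$, with

$$
\mathcal Lu=u+2\beta+\frac{3iY}{\tau},\qquad \tau=\tau_0-ic .
$$

We claim that *$\mathcal L$ is invertible on $C[0,1]$, and that $\|\mathcal L^{-1}\|$ is bounded independently of $\tau_0$.* All norms are supremum norms, and $C$ denotes constants independent of $\tau_0$.

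First let $\tau_0\ge10$. The equation $u+2\beta=g$ is solved by

$$
\beta=(1-c^2)^{-3/2}\int_c^1c'\sqrt{1-c'^2}\,g\,dc',
$$

so $\|\beta\|\le\|g\|/3$ and $\|u\|\le5\|g\|/3$. The remaining term of $\mathcal L$ has norm at most $3/10$, and a Neumann series gives the claim.

For $\tau_0\le10$ we use the displacement $v=(1-c^2)\beta+cY$. It determines the other quantities through $\beta=v-cv_c$, $Y=cv+(1-c^2)v_c$ and $u=Y_c$. The equation $\mathcal Lu=g$ becomes

$$
(1-c^2)v_{cc}-3cv_c+\frac{3i(1-c^2)}{\tau}v_c+\frac{3\tau_0}{\tau}v=g,\qquad v_c(0)=0,\tag{2.6}
$$

with $v$ and $v_c$ bounded. The dilatation mode $v_1=1+i\tau_0c$ solves the homogeneous differential equation. Reduction of order gives the unique solution

$$
\frac{v}{v_1}=-i\tau_0^2J(0)-\int_0^c\frac{\tau^3J\,dc'}{(1-c'^2)^{3/2}v_1^2},\qquad J(c)=\int_c^1\frac{\sqrt{1-c'^2}}{\tau^3}\,v_1g\,dc' .
$$

Since $1\le|v_1|\le11$, we have $|J|\le C(1-c)^{3/2}|\tau|^{-2}\|g\|$. It follows that $|v|\le C\|g\|$ and $|v_c|\le C|\tau|\|g\|$. Hence $|\beta|\le C\|g\|$ and $|Y|\le C|\tau|\|g\|$, and $u=g-2\beta-3iY/\tau$ obeys the claimed bound.

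Now let $a$ depend holomorphically on $\eta$ and on a parameter $\lambda$, with de Sitter spacetime at $\lambda=0$. Suppose that $F$ is holomorphic and bounded for $(u,\lambda)$ in a ball around zero. Then $u\mapsto u+\mathcal L^{-1}F$ is a contraction on a smaller ball, whose size depends only on the original ball and on the bounds for $F$ and $\mathcal L^{-1}$. There is therefore a unique trajectory near the de Sitter one, and it is holomorphic in $\lambda$. In particular, the perturbation series for $B$ converges.

We have not required the nucleation radius $r_t=r(c=0)$ to be real, although it is taken to be real in [1, 2]. In general it cannot be. Differentiating the on-shell action with respect to its endpoint gives, in physical units,

$$
\frac{dB}{d\eta_0}=-2\,\mathrm{Im}\Big[4\pi\sigma a^3r_t^2-\frac{4\pi}{3}\epsilon a^4r_t^3\Big].\tag{2.7}
$$

A real turning point can thus occur only where $B$ is stationary in time. In a related observation, [7] finds that a real final radius comes with a complex final momentum. At the de Sitter turning point both the momentum and the energy vanish. A first-order shift of the endpoint therefore changes $B$ only at second order, and first-order results do not depend on this choice.

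### Dependence on the curvature

The de Sitter trajectory and its complex conjugate together form the boundary of the ball $\mathbf X^2+y^2\le1$, where $\mathbf X$ is the comoving position. The ball carries the complex metric $g=a^2(dy^2+d\mathbf X^2)$. In terms of the area $A$ and the enclosed volume $V$, the exponent is $B=\sigma(A-3V)$.

Consider any perturbation $\gamma_{\mu\nu}$ of the Lorentzian metric that can be continued in time to this ball. It need not be homogeneous. Since the wall is stationary, the first variation $\delta B$ is the change of $\sigma(A-3V)$ at fixed wall position.

The function $f=a(1-\mathbf X^2-y^2)$ vanishes on the wall and has normal derivative $-2$ there. Because $1/a$ is linear in $y$, the Christoffel symbols of $g$ give

$$
\nabla_\mu\nabla_\nu f=-(H^2f+2)g_{\mu\nu},\qquad\text{so}\qquad \nabla_\mu\nabla_\nu f-g_{\mu\nu}\nabla^2f-fR_{\mu\nu}=6g_{\mu\nu}.\tag{2.8}
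$$

In Riemannian geometry such functions are called V-static potentials. We borrow their use in variations of volume and area from [10].

The Ricci scalar changes by $\delta\mathcal R=\nabla^\mu\nabla^\nu\gamma_{\mu\nu}-\nabla^2\gamma-R^{\mu\nu}\gamma_{\mu\nu}$, where $\gamma$ is the trace. Two integrations by parts, which are equally valid for a complex metric, yield

$$
\int f\,\delta\mathcal R\,dV=6\int\gamma\,dV-2\oint(\gamma-\gamma_{nn})\,dA=12\,\delta V-4\,\delta A .
$$

Restoring $\ell$, we obtain

$$
\boxed{\;\delta B=-\frac{\sigma\ell^5}{4}\int_{\mathbf X^2+y^2\le1}(1-\mathbf X^2-y^2)\,a^5\,\delta\mathcal R\;d^3X\,dy\;}\tag{2.9}
$$

*For bubbles of any size, only the Ricci scalar enters at first order.* Gravitational waves and traceless matter drop out.

For a FRW perturbation the integral over $\mathbf X$ leaves the weight $(1-y^2)^{5/2}\tau^{-5}$. Let $\langle\cdot\rangle$ be the normalised average with this weight over $-1\le y\le1$. The overall factor is fixed by applying (2.9) to a constant change of $H$, and so

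$$
\delta\ln B=\frac{d\ln B_{\rm dS}}{d\ln H}\,\frac{\langle\delta\mathcal R\rangle}{2\mathcal R},\qquad\mathcal R=12H^2 .\tag{2.10}
$$

For small bubbles this reduces to $B\simeq B_{\rm M}(1-\mathcal R\ell^2/12)$, a local correction of the kind found in [5].

## 3. Power Law Inflation

We turn to the background of [1], $a\propto(-\eta)^{-p}$ with $p=1+\alpha$. Let $H_0$ be the Hubble rate at nucleation and $x=H_0\ell$. We shall prove that *there are constants $\alpha_0,C>0$ such that, for all real $|\alpha|<\alpha_0$ and all $0<x<\infty$, the trajectory exists and*

$$
\boxed{\;\left|\,\ln\frac{B}{B_{\rm dS}\big(H_0\,e^{\alpha\Lambda(x)}\big)}\right|\le C\alpha^2\;}\tag{3.1}
$$

*where*

$$
\Lambda(x)=\frac12\ln(1+x^2)-\frac14+\frac{E(w)}{1-w/2},\tag{3.2}
$$

$$
E(w)=-\frac{(1-w)^3(1+w)}{2w^3}\ln(1-w)-\frac1{2w^2}+\frac3{4w}+\frac13-\frac w{24}.
$$

To this order, $\Lambda$ is the number of e-folds before nucleation at which $H$ should be evaluated.

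### Existence

We write $a=(\tau_0/\tau)^p$ with $\tau_0=p/x$. During the proof $\tau_0$ is held fixed and $\alpha$ may be complex. The reference de Sitter spacetime has the Hubble rate $\tilde H=1/(\ell\tau_0)=H_0/p$.

For $\|u\|\le1/4$ we have $|y-c|\le c/4$ and $|b-1|\le1/4$. Thus $\tau$ differs from $\tau_0-ic$ by at most a quarter of the modulus of the latter, and $\tau_0/\tau$, $c/\tau$ and $\arg\tau$ are bounded. For $|\alpha|\le1/10$ the map

$$
F=\frac1\rho+\frac2b-3\Big(\frac{\tau_0}{\tau}\Big)^p+\frac{3ipc}{\tau}
$$

is therefore holomorphic and bounded, uniformly in $\tau_0$. By Section 2, the trajectory exists and satisfies $\|u\|\le1/4$ on a disc in $\alpha$ that is independent of $\tau_0$.

### The first-order term

The Ricci scalar is $6p(p+1)\tilde H^2(\tau/\tau_0)^{2\alpha}$. To first order,

$$
\frac{\langle\delta\mathcal R\rangle}{2\mathcal R}=\alpha(1+\Lambda),\qquad \Lambda\equiv\Big\langle\ln\frac\tau{\tau_0}\Big\rangle-\frac14 .\tag{3.3}
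$$

In this average $\varphi$ and $w$ refer to $\tilde H$, and $\tau/\tau_0=(\cos\varphi-iy\sin\varphi)/\cos\varphi$. Laplace's integral for the Gegenbauer function [11] states that, for $0\le\varphi<\pi/2$,

$$
\int_{-1}^1(1-y^2)^{5/2}(\cos\varphi-iy\sin\varphi)^{n-5}dy=\frac{5\pi}{16}\,{}_2F_1(5-n,2+n;4;w)
$$

for complex $n$. Euler's transformation then gives

$$
\big\langle(\tau/\tau_0)^n\big\rangle=\frac{{}_2F_1(n-1,2-n;4;w)}{(1-w/2)\cos^n\varphi}.
$$

Differentiating at $n=0$ yields (3.2), with

$$
E(w)=\frac{3w}{4}-6\sum_{j\ge2}\frac{w^j}{(j-1)j(j+2)(j+3)} .\tag{3.4}
$$

Partial fractions sum this series to the stated form.

### The uniform remainder

The holomorphic continuation of $B$ in $\alpha$ is $\mathcal B(\alpha)=4\pi\sigma\ell^3[I(\alpha)+I(\alpha^*)^*]$. We need the bound

$$
|\mathcal B(\alpha)|\le C\,\mathcal B(0)\,\big|\min(1,\tau_0)^{3\alpha}\big| .\tag{3.5}
$$

By (2.2), $\mathcal B(0)$ is comparable to $\sigma\ell^3\min(1,\tau_0)^3$. For $\tau_0\ge1$ the bound holds because $I$ is bounded.

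For $\tau_0<1$ we must show that $I(\alpha)+I(\alpha^*)^*=O(N)$, where $N=|\tau_0^{3p}|$. Each term is of order $\tau_0$, so a cancellation has to be exhibited. The range $c\ge1/2$ contributes $O(N)$ directly. On $c\le1/2$ we put $s=\tau_0+c$, which is comparable to $|\tau|$. There $|a^3|$ is comparable to $Ns^{-3-3\,\mathrm{Re}\,\alpha}$, and

$$
a=O(1),\qquad r_y=O(s),\qquad r-r_t=O(s^2).
$$

We first determine $r_t$. Integrate (2.4) from $c=0$, where $P=0$, to $c=1/2$, where $P=O(N)$. Replacing $r$ by $r_t$ and the square root by $1$ causes an error of order $\int|a^3|s^2dc=O(\tau_0^{5/2})$. Extending the integral to infinity causes an error $O(N)$. Since $\int_0^\infty a^n\,dy=i\tau_0/(np-1)$, we find

$$
\tau_0\Big[\frac{2r_t}{3p-1}-\frac{3r_t^2}{4p-1}\Big]=O(\tau_0^{5/2}).
$$

As $|r_t-1|\le1/4$, this implies

$$
q\equiv r-\hat r=O(s^{3/2}),\qquad \hat r=\frac{2(4p-1)}{3(3p-1)} .
$$

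Next we determine the momentum. The function

$$
\Pi=-\frac{2i\hat r\,\tau\,a^3(1-a)}{3p-1}
$$

vanishes at $y=0$ and satisfies $\Pi_y=2a^3\hat r-3a^4\hat r^2$. By (2.4), $(P-\Pi)_y=O(|a^3|s^{3/2})$. Integrating down from $c=1/2$ gives $P-\Pi=O(|a^3|s^{5/2})$. Since $P=a^3\hat r^2q_y+O(|a^3|s^{5/2})$, we conclude that

$$
a^3\hat r^2q_y-\Pi=O(|a^3|s^{5/2}).\tag{3.6}
$$

The integrand of (2.3) equals

$$
a^3\hat r^2-a^4\hat r^3+\Pi_yq+\tfrac12a^3\hat r^2q_y^2+O(|a^3|s^3).
$$

Completing the square in $q_y$ and using (3.6) turns this into $Q(\tau)+(\Pi q)_y+O(|a^3|s^3)$, where

$$
Q(\tau)=a^3\Big[\hat r^2-a\hat r^3+\frac{2\tau^2(1-a)^2}{(3p-1)^2}\Big].
$$

The total derivative and the error term each integrate to $O(N)$. In the remaining integral $dy=i\,d\tau$. We deform its path so that it runs along the real axis from $\tau_0$ to $1$ and then stays at a distance of order one from the origin, where $Q=O(N)$. Thus

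$$
I(\alpha)=i\int_{\tau_0}^1Q\,d\tau+O(N).
$$

For real $\tau$ and $\alpha$ the function $Q$ is real. The explicit term therefore cancels in $I(\alpha)+I(\alpha^*)^*$, which proves (3.5).

It follows that $\mathcal B(\alpha)/[\mathcal B(0)\min(1,\tau_0)^{3\alpha}]$ is holomorphic and uniformly bounded on a fixed disc, and it equals $1$ at the centre. Cauchy's estimate for its logarithm on a smaller disc, together with (2.10) and (3.3), gives

$$
\ln B=\ln B_{\rm dS}(\tilde H)+\alpha(1+\Lambda)\frac{d\ln B_{\rm dS}}{d\ln H}\Big|_{\tilde H}+O(\alpha^2)
$$

uniformly in $\tau_0$.

The second derivative of $\ln B_{\rm dS}$ with respect to $\ln H$ is $O(1/(1+x))$, whereas $\Lambda$ grows only like $\ln x$. The right-hand side is therefore $\ln B_{\rm dS}(\tilde He^{\alpha(1+\Lambda)})+O(\alpha^2)$, again uniformly. Finally, $\tilde He^\alpha=H_0(1+O(\alpha^2))$, and $\Lambda(\tilde H\ell)=\Lambda(x)+O(\alpha)$ because $x\Lambda'(x)$ is bounded. Since $|d\ln B_{\rm dS}/d\ln H|\le3$, this completes the proof of (3.1).

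### Classification

From (3.4), $E'(w)\ge\frac34-\frac6{20}>0$ for $w\le1/2$. Hence $\Lambda$ increases strictly from $-1/4$ at $x=0$ to infinity, and

$$
\Lambda(x)=\ln 2x-\tfrac12+O(1/x)\qquad(x\to\infty).
$$

It has a single zero $x_c$. Evaluating (3.2) at $w=0.084$ and $w=0.085$ locates it at $x_c\approx0.67$. For small $\alpha>0$ we can now distinguish three cases, relative to the quasistatic value $B_{\rm dS}(H_0)$.

**(A)** At fixed $x<x_c$, tunneling is *suppressed*. A decreasing Hubble rate lowers the Ricci scalar below $12H^2$, and this effect dominates for small bubbles.

**(B)** At fixed $x>x_c$, tunneling is *enhanced*. The relative change of the exponent is at most $3\alpha\Lambda+O(\alpha^2)$.

**(C)** For very large bubbles,

$$
B=\frac{2\pi^2\sigma}{H_0^3}\Big(\frac{2x}{\sqrt e}\Big)^{-3\alpha}\big[1+O(\alpha^2)+o(1)\big],\qquad x\to\infty .
$$

This is the domain wall exponent of [12], evaluated near the time when the comoving radius of the wall left the horizon.

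The relative change of the exponent thus becomes of order one when $\alpha\ln x\sim1$. The comparison of time scales in [1] places the boundary at $\alpha x\sim1$. There the relative change is only about $3\alpha\ln(1/\alpha)$.

The averages of $H$ over proper and conformal time proposed in [1] correspond, at first order, to $\Lambda=x/2$ and $\Lambda=(1+1/x)\ln(1+x)-1$. At $x=2$, the value shown in Fig. 1 of [1], they give $1$ and $0.65$, while (3.2) gives $0.78$. Both averages have the wrong sign for $x<x_c$, and the first also has the wrong growth at large $x$.

Since $x\propto(-\eta_0)^\alpha$, we also have $dB/d\ln(-\eta_0)=-4w(2-w)\alpha B\,[1+O(\alpha)]$ at fixed $x$. By (2.7), the nucleation radius is then not real for small $\alpha\ne0$.

## 4. Radiation and Dust

### Radiation with a cosmological constant

On this background $H^2=H_\Lambda^2+H_r^2$ with $H_r^2\propto a^{-4}$, and $\mathcal R=12H_\Lambda^2$ exactly. By (2.9) there is no term linear in the radiation density, although the quasistatic estimate contains one. The leading effect is of second order.

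Put $a=\tau_0/z(\tau)$ with $\tau_0=1/(H_\Lambda\ell)$. The Friedmann equation is $z'^2=1+kz^4$, where $kz^4=H_r^2/H_\Lambda^2$. Its solution with $z(0)=0$ is $z=\tau+k\tau^5/10+k^2\tau^9/120+\dots$, so that

$$
a=\frac{\tau_0}{\tau}\,e^{\lambda h_1+\lambda^2h_2+\dots},\qquad h_1=\tau^4,\qquad h_2=-\frac{\tau^8}{3},\qquad\lambda=-\frac k{10}.
$$

The first-order displacement solves (2.6) with $g=\partial_\lambda F=-3\tau^3(\tau_0+4ic)$. Substitution shows that

$$
v=-\tau^4-4\tau_0^2v_1 .
$$

Since $I$ is stationary, $dI/d\lambda$ is its explicit derivative. We differentiate once more and use (2.5) for the contribution of $v$. The coefficient of $\lambda^2$ is

$$
I_2=\int_0^1dc\,\sqrt{1-c^2}\,\Big[a^3\big(3h_2+\tfrac92h_1^2+\tfrac12gv\big)-a^4(1-c^2)\big(4h_2+8h_1^2\big)\Big],
$$

with $a=\tau_0/\tau$. Complex conjugation acts on the integrand as $c\to-c$, and therefore

$$
2\,\mathrm{Re}\,I_2=\tau_0^3\int_{-1}^1dc\,\sqrt{1-c^2}\,\Big[\tfrac72\tau^5-\tfrac{20}3\tau_0(1-c^2)\tau^4+\tfrac32(\tau_0+4ic)(\tau^4+4\tau_0^2v_1)\Big].\tag{4.1}
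$$

The moments of $1,c^2,c^4,c^6$ with the weight $\sqrt{1-c^2}$ are $\frac\pi2$ times $1,\frac14,\frac18,\frac5{64}$. The term containing $v_1$ integrates to zero. In the rest, the terms in $\tau_0^5$ and $\tau_0^3$ cancel inside the integral, leaving $2\,\mathrm{Re}\,I_2=-15\pi\tau_0^4/32$. At nucleation $(H_r\ell)^2=k\tau_0^2+O(k^2)$, and so

$$
\boxed{\;B=B_{\rm dS}(H_\Lambda)-\frac3{80}\,(H_r\ell)^4\,B_{\rm M}+O(H_r^6)\;}\tag{4.2}
$$

for every fixed $H_\Lambda\ell$. The correction enhances the decay, and its coefficient does not depend on $H_\Lambda$.

The result includes pure radiation domination. With $a(\eta_0)=1$, the scale factor solves $a_{yy}=-2H_\Lambda^2a^3$ with $a_y(0)=iH_0$. By the case $\tau_0=\infty$ of Section 2, $B$ is holomorphic in $(H_0,H_\Lambda^2)$ near the origin. It is even in $H_0$, because a change of sign conjugates the trajectory. Hence it is holomorphic in $(H_r^2,H_\Lambda^2)$, and we may set $H_\Lambda=0$ in (4.2). The term $-(H\ell)^2B_{\rm M}$ of the quasistatic estimate is absent. This last limit is a Lorentzian counterpart of the known expansions for small spheres of constant mean curvature [13].

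### Inhomogeneous dust

Finally we add comoving dust to de Sitter spacetime. This includes the LTB backgrounds that were used in [1] for the classical evolution only, but no symmetry is needed.

To first order $\delta\mathcal R=8\pi G\rho_d$, with a density $\rho_d\propto a^{-3}$. Consider a mass element $dM$ at proper distance $d<\ell$ from the centre at nucleation, and let $D=\sqrt{\ell^2-d^2}$. Its world line enters (2.9) through

$$
\int_{-D}^{D}\frac{(D^2-y^2)\,dy}{(1-iHy)^2}=\frac4{H^3}\big(HD-\arctan HD\big).
$$

Summing over the dust gives

$$
\delta B=-\frac{8\pi G\epsilon}{3H^3}\int_{d<\ell}dM\,\big(HD-\arctan HD\big).\tag{4.3}
$$

The weight is positive. At this order, any dust inside the nucleation radius catalyses the decay, in line with [8, 9], and dust outside it has no effect.

## 5. Conclusions

We have constructed the complex time trajectory on FRW backgrounds near de Sitter spacetime and shown that its exponent responds, at first order, only to the Ricci scalar. For slowly rolling power law inflation, (3.1) replaces the numerical study and the averaging prescription of [1, 2] by a closed formula whose error is uniform in the bubble size. It confirms the enhancement for large bubbles, shows that the sign reverses below $H\ell\approx0.67$, and identifies $\alpha\ln(H\ell)$ as the parameter that controls the quasistatic approximation for large bubbles. Radiation acts only at second order, through (4.2), and dust acts at first order, through (4.3).

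These results concern the exponent of the saddle that is continuously connected to the de Sitter one. As in [1, 2], we assume that this saddle governs the decay, and we do not compute the prefactor. We have not determined numerical values for $\alpha_0$ and $C$. For inhomogeneous backgrounds we have derived the first variation but no bound on the remainder.

## References

[1] A. Rakić, D. Simon, J. Adamek and J. C. Niemeyer, *Cosmological first-order phase transitions beyond the standard inflationary scenario*, arXiv:0912.2271.

[2] D. Simon, J. Adamek, A. Rakić and J. C. Niemeyer, *Tunneling and propagation of vacuum bubbles on dynamical backgrounds*, arXiv:0908.2757.

[3] S. Coleman, Phys. Rev. D **15** (1977) 2929; S. Coleman and F. De Luccia, Phys. Rev. D **21** (1980) 3305.

[4] E. Keski-Vakkuri and P. Kraus, *Tunneling in a time dependent setting*, hep-th/9604151.

[5] L. F. Abbott, D. Harari and Q.-H. Park, *Vacuum decay in curved backgrounds*, Class. Quantum Grav. **4** (1987) L201.

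[6] F. Queisser, *Influence of nontrivial backgrounds and decoherence on vacuum decay*, arXiv:1004.2921.

[7] P. Draper, M. Karydas and H. Zhang, *Vacuum decay in time-dependent backgrounds*, arXiv:2306.01609.

[8] N. Oshita, M. Yamada and M. Yamaguchi, *Compact objects as the catalysts for vacuum decays*, arXiv:1808.01382.

[9] Z.-Y. Yuwen, R.-G. Cai and S.-J. Wang, *Vacuum bubbles from cosmic ripples*, arXiv:2604.01516.

[10] P. Miao and L.-F. Tam, *On the volume functional of compact manifolds with boundary with constant scalar curvature*, arXiv:0807.2693; J. Corvino, M. Eichmair and P. Miao, *Deformation of scalar curvature and volume*, arXiv:1211.6168.

[11] A. Erdélyi et al., *Higher Transcendental Functions*, Vol. I, McGraw-Hill (1953), §3.15.

[12] R. Basu, A. H. Guth and A. Vilenkin, Phys. Rev. D **44** (1991) 340.

[13] F. Pacard and X. Xu, *Constant mean curvature spheres in Riemannian manifolds*, Manuscripta Math. **128** (2009) 275.
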